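\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\density}{\mathrm D}
\newcommand{\len}{\operatorname{len}}

\title{A Constant-Factor Bound on the Number of Agents\\ for Patrolling with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In patrolling with deadlines, which is pinwheel scheduling with travel times and several agents, each site $j$ of a metric space must be visited in every time interval of length $a_j$. We give a polynomial-time algorithm that meets all deadlines exactly, using at most a constant times the minimum number of unit-speed agents. The previous ratio, due to Asghar, Smith, and Sundaram (2019), was logarithmic in the spread of the deadlines. Our bound holds even against faster agents: if some team with speeds $s_1, \ldots, s_k \ge 1$ can patrol the sites, then the algorithm uses $O(s_1 + \dots + s_k)$ agents of speed~$1$. The proof turns a fractional solution into acyclic flows that can be divided evenly over time, and then bounds the number of places and time scales at which agents must be kept in reserve.
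\end{abstract}

\section{Introduction}
\label{sec:intro}

A number of sites must be kept under watch forever. Each site $j \in [n] = \{1, \ldots, n\}$ has a \emph{deadline} $a_j$, and must receive a visit in every time interval of that length. The visits are made by agents who need time to get from one site to another, and we want to employ as few agents as possible. Versions of this problem have been studied as the \emph{periodic latency problem}~\cite{CSW11}, \emph{cyclic routing}~\cite{DPS16,HO15}, and \emph{persistent monitoring with latency constraints}~\cite{ASS19}. We call it \emph{patrolling with deadlines}.

Formally, an instance $A$ consists of a metric $d$ on $[n]$ and the deadlines $(a_j)_{j \in [n]}$. The deadlines and the distances between distinct sites are positive integers written in binary. Join every two sites $i$ and $j$ by a segment of length $d(i,j)$, and let $\Gamma$ be the resulting network. Its shortest-path metric extends $d$, and we denote it by $d$ as well. An agent of \emph{speed} $s$ follows an $s$-Lipschitz map $[0, \infty) \to \Gamma$. A team of agents \emph{patrols} $A$ if the following holds for all $j \in [n]$:
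\begin{quote}
for each $t \ge 0$, some agent is at $j$ at some time in $[t, t + a_j]$.
\end{quote}

If all distances are $1$ and unit-speed agents make their visits at integer times, this is pinwheel packing~\cite{Hol} for one agent and windows scheduling~\cite{BL03} for several. These problems are governed by the density $\sum_j 1/a_j$: for example, one agent suffices when it is at most $\frac56$~\cite{Kaw26}. On the side of the agents, Kawamura and Kobayashi~\cite{KK25} and Mishra~\cite{Mis26} proved the optimal bound for pinwheel covering: a single point can be kept attended by any team whose total working rate is at least $1.264\ldots$. That problem arose as a one-point simplification of patrolling by agents with distinct speeds~\cite{KS20}. It is natural to ask whether a bound in terms of total workforce survives when the geometry is put back.

Define the \emph{workforce} of a team with speeds $s_1, \ldots, s_k \ge 1$ to be $s_1 + \dots + s_k$, and let $\density(A)$ be the infimum of the workforce over all such teams that patrol $A$. Obviously, at least $\density(A)$ unit-speed agents are needed. It is not obvious that a comparable number suffices. One would like to replace a fast agent by several slow ones who follow the same route at fixed delays, but this shortens the gaps between visits only on the time scale of the delays, and the deadlines may lie on many scales.

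Nor is the number of agents determined by how much they travel. Put site $j$ at the point $x_j = 4^{j^2}$ of a line, with deadline $a_j = 2^j x_j$. Serving every site by its own round trips from the origin takes a distance of only $\sum_j 2x_j/a_j < 2$ per unit time. Yet $n$ unit-speed agents are needed. Indeed, take a visit to site $n$, then a visit to site $n-1$ at most $a_{n-1}$ later, and so on; no agent can make two of these visits.

The best approximation ratio we know of in the literature is $O(\log \rho)$, where $\rho$ is the ratio of the largest deadline to the smallest~\cite{ASS19}. We remove the dependence on the instance:

\begin{theorem}\label{thm:main}
There are a constant $C$ and a deterministic polynomial-time algorithm that, given an instance $A$, finds periodic routes by which at most $C \cdot \density(A)$ agents of speed~$1$ patrol $A$.
\end{theorem}

\begin{corollary}\label{cor:main}
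The minimum number of unit-speed agents that patrol a given instance can be approximated within a constant factor in polynomial time. Moreover, for every $\sigma \ge 1$, whatever can be patrolled by $k$ agents of speed $\sigma$ can be patrolled by $O(\sigma k)$ agents of speed~$1$.
\end{corollary}

Neither the deadlines nor the speed limit is relaxed. A ratio below $2$ is impossible unless $\mathrm P = \mathrm{NP}$, because with equal deadlines, deciding whether one agent suffices is the traveling salesman problem. (With general deadlines it is PSPACE-complete~\cite{HO15}, as is pinwheel packing itself~\cite{FKM26}.) Our constant is far from this lower bound: we obtain $C = 4 \cdot 10^8$ and make no attempt to improve it. The proof uses the symmetry of the distances, and it does not address how to schedule a prescribed team with distinct speeds.

Section~\ref{sec:proof} constructs the routes and bounds the number of agents. Section~\ref{sec:computation} explains why the construction takes polynomial time.

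\subsection*{Related Work: Minimizing Latency or Distance}

In a better-studied variant, the number of agents is given, and one minimizes the factor by which the deadlines are exceeded. For one agent, ratios $O(\log n)$ and $O(\log \rho)$ were obtained by Alamdari, Fata, and Smith~\cite{AFS14} and, under the name of continuous bamboo garden trimming, by G\k{a}sieniec et al.~\cite{GJK24}. For $k$ agents, Afshani et al.~\cite{ABB20} obtained $O(k^2 \log \rho)$. Bosman et al.~\cite{BEJ22} gave logarithmic ratios for minimizing the length of daily tours from a depot, and Bosman and Olver~\cite{BO20} gave a doubly logarithmic ratio for the total length in inventory routing. For the reason given above, a guarantee on latency does not directly yield one on the number of agents.

The factor $\log \rho$ comes from rounding the deadlines to powers of two and serving each class separately. To avoid it, an agent on its way to an urgent site must also serve the less urgent sites that it passes, and must do so at the right times.

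Several of our tools have precedents. Extracting monotone subpaths is an idea from orienteering and regret-bounded routing~\cite{BCK07,FS14}, and our recursive version (Lemma~\ref{lem:steep}) is modeled on the corona decompositions of geometric measure theory~\cite{DS93}. Lemma~\ref{lem:halving} uses Euler partitions as in edge coloring~\cite{Gab76}, and Lemma~\ref{lem:jobs} is a Calder\'on--Zygmund stopping-time argument. The greedy choice of witnesses in Section~\ref{sec:stations} resembles the choice of depots in~\cite{ABB20}, where the required separation grows with $k$. The main new steps are Lemmas~\ref{lem:radii} and~\ref{lem:witness}.

\section{Proof}
\label{sec:proof}

Figure~\ref{fig:outline} shows how the proof is organized. Fix an instance and any team that patrols it, with speeds at least $1$ and workforce $W$. This team is used only in the analysis. After multiplying distances and deadlines by $3$, we may assume that all distances are multiples of~$3$.

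\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,
  box/.style={draw, rectangle, inner sep=6pt, align=center, font=\small}]
\node[box] (cover) at (0,0) {Lemma~\ref{lem:cover}\\ fractional cover};
\node[box] (layout) at (4,0) {Lemma~\ref{lem:layout}\\ layout};
\node[box] (one) at (7.7,0) {Lemma~\ref{lem:one}\\ one station};
\node[box] (thm) at (11.2,0) {Theorem~\ref{thm:main}};
\node[box] (stations) at (5.8,-1.6) {Lemma~\ref{lem:stations}\\ few stations};
\draw[->] (cover) -- (layout);
\draw[->] (layout) -- (one);
\draw[->] (one) -- (thm);
\draw[->] (cover) |- (stations);
\draw[->] (stations) -| (thm);
\end{tikzpicture}
\caption{The steps leading to Theorem~\ref{thm:main}.}
\label{fig:outline}
\end{figure}

Let $b_j$ be the power of two with $a_j/4 < b_j \le a_j/2$, and put $p_j = 1/b_j$. The intervals $[m b_j, (m+1) b_j]$, $m = 0, 1, \ldots$, are the \emph{blocks} of $j$. It suffices to visit each site in each of its blocks.

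Go through the sites in non-decreasing order of deadline, and call $j$ a \emph{base} if all bases chosen so far are at distance more than $b_j$ from it. Let $Z$ be the set of bases, and call the other sites \emph{clients}. For a client $j$, let $z(j)$ be a nearest base and $\delta(j)$ the distance to it. Thus
\begin{equation}\label{eq:bases}
 d(z, z') > \max\{b_z, b_{z'}\} \ \text{ for distinct } z, z' \in Z,
 \qquad
 \delta(j) \le b_j \ \text{ for each client } j.
\end{equation}
Renumber the sites so that the bases come first and the clients follow in non-decreasing order of deadline. The words \emph{earlier} and \emph{later} refer to this numbering.

A \emph{path} is a sequence of sites, and its length is the sum of the distances between consecutive ones. Passing to a subsequence does not increase the length. A path of length $\ell$ can be split greedily into at most $1 + \ell/\tau$ paths of length at most $\tau$. The \emph{cost} of a weighted family of paths is the weighted sum of their lengths.

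A \emph{fractional cover} is a weighted family of paths, each starting at a base and repeating no site, in which every client $j$ lies on paths of total weight at least $p_j$.

\begin{lemma}\label{lem:cover}
We have $|Z| \le 16 W$, and we can find a fractional cover of cost at most $192 W$.
\end{lemma}

A fractional cover says how often to use each path, but not when. We convert it into a form that can be spread over time. A \emph{layout} gives each client an earlier site as its \emph{parent}, orders the children of each site linearly, and specifies a weighted family of \emph{round trips}, subject to the following conditions:
\begin{itemize}
\item a round trip from $i$ starts at $i$, visits some children of $i$ in the given order, and returns to $i$;
\item a round trip from a base visits only one child;
\item each client $j$ lies on round trips from its parent of total weight exactly $p_j$.
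\end{itemize}
A child $u$ of a base is a \emph{head}, and its \emph{group} consists of $u$ and its descendants. Each round trip visits clients of a single group, so the cost of the layout is divided among the groups.

\begin{lemma}\label{lem:layout}
From a fractional cover of cost $\Lambda$, we can find a layout of cost at most $1500 \Lambda$ in which each head $u$ has parent $z(u)$ and is within distance $\delta(u)$ of all members of its group.
\end{lemma}

The groups will be served from stations. A \emph{station} is a pair $(Y, \tau)$, where $\tau$ is a power of two and $Y \subseteq Z$ has a closed tour of length at most $2\tau$. It \emph{suits} a client $u$ if
\begin{equation*}
 z(u) \in Y, \qquad \delta(u) \le 16 \tau, \qquad \tau \le b_u.
\end{equation*}

\begin{lemma}\label{lem:stations}
We can find at most $96 |Z| + 4W$ stations such that every client is suited by one of them.
\end{lemma}

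\begin{lemma}\label{lem:one}
In a layout given by Lemma~\ref{lem:layout}, consider some groups of total cost $c$ whose heads are all suited by the same station. We can find periodic routes for at most $66(50 + 16c)$ unit-speed agents who visit every member of these groups in each of its blocks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put a motionless agent on each base. Find a layout by Lemmas~\ref{lem:cover} and~\ref{lem:layout}; its cost is at most $288\,000\,W$. Find at most $1540\,W$ stations by Lemma~\ref{lem:stations}, and assign each group to a station that suits its head. Applying Lemma~\ref{lem:one} at each station, we use at most
\begin{equation*}
 16 W + 66 \cdot (50 \cdot 1540 + 16 \cdot 288\,000)\, W < 4 \cdot 10^8\, W
\end{equation*}
agents in all. The construction does not depend on the team, so we may replace $W$ by $\density(A)$.
\end{proof}

\subsection{A Fractional Solution (Proof of Lemma~\ref{lem:cover})}
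\label{sec:cover}

Let $H$ be a common multiple of the numbers $2a_j$. For each site $j$ and each $m = 0, \ldots, H/(2a_j) - 1$, \emph{mark} one visit that the team makes to $j$ during $[2m a_j, (2m+1) a_j]$. Then $j$ has $H/(2a_j)$ marked visits, all in $[0, H]$ and at least $a_j$ apart.

Consider an agent of speed $s$. To each of its marked visits to a base $z$, at time $t$, attach the interval $[t, t + b_z/s) \subseteq [0, 2H]$. By \eqref{eq:bases} and the spacing of marked visits, these intervals are disjoint. Hence the numbers $b_z$ add up to at most $2Hs$ over these visits, and to at most $2HW$ over the whole team. Each base contributes $b_z H/(2a_z) > H/8$, so $|Z| \le 16W$.

Now form the complete digraph on the clients and a new root $r$. An arc between clients $i$ and $j$ has length $d(i,j)$, and the arcs between $r$ and $j$ have length $\delta(j)$. Consider the following linear program:
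\begin{quote}
find a nonnegative circulation $x$ of minimum total length such that, for every set $S$ of clients and every $j \in S$, the flow entering $S$ is at least $p_j$.
\end{quote}

We claim that its value is at most $96W$. For an agent of speed $s$, divide its marked visits to clients into batches as follows. Take the first remaining one, say to $u$ at time $t$, and let the batch consist of all those made in $[t, t + \delta(u)/(2s)]$. The agent travels at most $\delta(u)/2$ in this interval. So the closed walk from $r$ through the batch has length at most $\delta(u) + \delta(u)/2 + 3\delta(u)/2 = 3\delta(u)$, which is $6s$ times the length of the interval. The intervals of one agent are disjoint and lie in $[0, 2H]$. The walks of the whole team therefore have total length at most $12HW$.

A client $j$ in the batch has $\delta(j) \ge \delta(u)/2$, so the batch lasts at most $\delta(j) < a_j$ and contains only one marked visit to $j$. Thus $j$ lies on $H/(2a_j)$ of the walks. Giving each walk weight $8/H$ yields a feasible circulation, because $4/a_j > p_j$. This proves the claim.

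To decompose an optimal solution, we use the following result of Bang-Jensen, Frank, and Jackson~\cite{BFJ95}, in the polynomial-time form due to Post and Swamy~\cite[Theorem~3.1]{PS15}:
\begin{quote}
Let a digraph with root $r$ have nonnegative integer arc weights $x$ such that, at every vertex other than $r$, the entering weight is at least the leaving weight. For any integer $K \ge 0$, one can find in polynomial time a weighted family of out-arborescences rooted at $r$, not necessarily spanning, with the following properties. Those containing an arc $e$ have total weight at most $x_e$. Those containing a vertex $j \ne r$ have total weight $\min\{K, \lambda_j\}$, where $\lambda_j$ is the value of a maximum flow from $r$ to $j$ under the capacities $x$.
\end{quote}
We apply it, after clearing denominators, with $K = \max_j p_j$. Each client $j$ then lies in arborescences of total weight at least $p_j$. For each child $u$ of $r$ in each arborescence, list $z(u)$ followed by the subtree of $u$ in depth-first order. This at most doubles the length, and gives a fractional cover of cost at most $192W$. \qed

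\subsection{Making the Flows Acyclic (Proof of Lemma~\ref{lem:layout})}
\label{sec:layout}

A layout of some cost is easy to find: let each client be fetched separately from the nearest earlier site. To save on this, we let each client $i$ send out round trips along the paths of the cover, up to some radius $R_i$. Later clients near these trips become children of $i$, ordered by their distance from $i$. We will choose the radii so that they pay for all detours and are themselves paid for by the cover.

We first straighten the paths. Call a path with at least two sites \emph{steep} if there is a site $o$ such that $d(o, v) - d(o, u) \ge d(u, v)/2$ whenever $v$ immediately follows $u$.

\begin{lemma}\label{lem:steep}
Let $P$ be a path of distinct sites, of length $\ell$, whose ends are at distance $\Delta$. We can find steep paths of total length at most $4\ell - 2\Delta$ such that every site of $P$, except the earliest, lies on one of them together with an earlier site.
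\end{lemma}

\begin{proof}
We use induction on the number of sites; for one site there is nothing to do.

Suppose that the ends of $P$ are not its two earliest sites. Split $P$ at its earliest interior site $v$, and apply the induction hypothesis to both parts. The bounds add up to at most $4\ell - 2\Delta$ by the triangle inequality. Since $v$ is earlier than one of the ends, it is the earliest site of one part. The earliest site of the other part is the earliest of $P$, and if this is not $v$, then $v$ is taken care of in that part.

Suppose now that the ends are the two earliest sites. Let $\varphi$ be the distance from the first site of $P$. Call the segment of $P$ from $u$ to $v$ \emph{good} if $\varphi(v) - \varphi(u) \ge d(u,v)/2$, and \emph{bad} otherwise. We maintain a subsequence $Q$ of $P$, initially consisting of the two ends, and a set of \emph{discarded} segments, initially empty. A site is \emph{open} if it is neither in $Q$ nor in a discarded segment. The invariants are as follows:
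\begin{enumerate}
\item[(a)] consecutive sites of $Q$ bound good segments;
\item[(b)] the discarded segments are bad and share no step of $P$, and each contains exactly one site of $Q$, which is one of its ends and is its earliest site;
\item[(c)] every site of $Q$ is earlier than every open site.
\end{enumerate}

While open sites remain, let $v$ be the earliest, and let $u$ and $u'$ be the sites of $Q$ on either side of it. If the segments from $u$ to $v$ and from $v$ to $u'$ are both good, insert $v$ into $Q$. Otherwise one of them is bad, say the first. Discard it, in place of the previously discarded segment starting at $u$, if there is one. A discarded segment ending at $u'$ does not contain $v$, and so is disjoint from the new one. Every site of the new segment other than $u$ was either open or in the replaced segment, and so is later than $u$. The other case is symmetric. Thus the invariants are preserved.

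At the end, $Q$ is a steep path of length at most $2\Delta$, and it contains the earliest site of $P$. We take $Q$ together with the paths given by the induction hypothesis for the discarded segments. By (b), all sites are taken care of.

Let a discarded segment $I$ have length $\ell_I$ and ends at distance $\Delta_I$. Following $\varphi$ along $P$, we get
\begin{equation*}
 \Delta \le \sum_I \frac{\Delta_I}{2} + \Bigl( \ell - \sum_I \ell_I \Bigr).
\end{equation*}
Hence $\sum_I (4\ell_I - 2\Delta_I) \le 4\ell - 4\Delta$, and adding the length of $Q$ gives the bound.
\end{proof}

Apply Lemma~\ref{lem:steep} to each path of the cover, and let the resulting steep paths inherit its weight. Their cost is at most $4\Lambda$. We draw them in $\Gamma$, and call the points of $\Gamma$ at integer distance from the ends of their segment \emph{nodes}.

The function $d(o, \cdot)$ on the sites, extended linearly along the segments, is $1$-Lipschitz on $\Gamma$, and it increases at rate at least $\frac12$ along a path that is steep with respect to $o$. So two points of a steep path are at least half as far apart in $\Gamma$ as they are along the path. In particular, the path visits no node twice. Let $\nu(x)$ be the total weight of the steep paths through the node $x$. A path of length $\ell \ge 1$ has $\ell + 1 \le 2\ell$ nodes, so
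\begin{equation}\label{eq:nu}
 \sum_x \nu(x) \le 8 \Lambda.
\end{equation}

For a client $i$, let $w_i \le \delta(i)$ be the distance to the nearest earlier site. The paths of the cover start at bases, so the steep paths containing $i$ and an earlier site have total weight at least $p_i$. Scale these weights down to total exactly $p_i$, and direct each such path from $i$ toward an earlier site on it. We call the results the \emph{rails} of $i$. For a rail $\gamma$ and an integer $0 \le t \le w_i$, let $\gamma(t)$ be its first node at distance $t$ from $i$. The nodes $\gamma(0), \gamma(1), \ldots$ appear in this order, and $\gamma(t)$ is reached after length at most $2t$.

We now define integers $R_j \le w_j/3$ for the clients, in order. Once $R_i$ is defined, the \emph{levels} of $i$ are the integers $t$ with $0 \le t < R_i/2$. We say that $j$ is \emph{caught at radius} $R$ by an earlier client $i$ at a level $t$ of $i$ if
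\begin{quote}
the rails $\gamma$ of $i$ with $d(\gamma(t), j) \le R$ have total weight at least $p_j/8$.
\end{quote}
If this happens for some $i$, $t$ and some integer $0 \le R < w_j/3$, let $R_j$ be the least such $R$, fix a corresponding $i$ and $t$, and call $j$ \emph{caught}. Otherwise let $R_j = w_j/3$ and call $j$ \emph{direct}.

\begin{lemma}\label{lem:radii}
$\sum_j p_j R_j \le 32 \Lambda$.
\end{lemma}

\begin{proof}
For a client $i$, define the sets of nodes
\begin{equation*}
 B_i = \{x : d(x, i) < R_i/2\} \ \subseteq \ K_i = \{x : d(x, i) < R_i\}.
\end{equation*}
For $x \in B_i$, let $m_i(x)$ be the total weight of the rails $\gamma$ of $i$ with $\gamma(d(x,i)) = x$; put $m_i(x) = 0$ elsewhere. Then $m_i \le \nu$, and $m_i(B_i) \ge p_i R_i/2$, since each level contributes $p_i$.

We make two observations about clients $i < j$. First,
\begin{equation}\label{eq:loss}
 m_i(K_j) \le p_j R_j/4.
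\end{equation}
This is trivial if $R_j = 0$. Otherwise, the nodes of $K_j$ are at fewer than $2R_j$ different distances from $i$. Each distance contributes less than $p_j/8$, because $j$ is not caught at radius $R_j - 1$. Second,
\begin{equation}\label{eq:nest}
 B_i \cap K_j \ne \emptyset \quad \text{implies} \quad K_j \subseteq K_i.
\end{equation}
Indeed, $R_j \le d(i,j)/3$ and $d(i,j) < R_i/2 + R_j$ give $d(i,j) < 3R_i/4$, and so $d(i,j) + R_j < R_i$.

Consider a client $i$ and a node $x \in B_i$. If $x \in K_j$ for some $j > i$, we say that the least such $j$ \emph{takes $x$ from} $i$. Otherwise $i$ \emph{keeps} $x$. Each node is kept by at most one client, since $B_j \subseteq K_j$.

Moreover, each $j$ takes nodes from at most one client. For suppose that it takes nodes from both $i$ and $i'$, where $i < i' < j$. Then $K_j \subseteq K_{i'}$ by \eqref{eq:nest}, so any node of $B_i \cap K_j$ already lies in $K_{i'}$, and is not taken from $i$ by $j$.

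Splitting each $m_i(B_i)$ into the part that is kept and the parts that are taken, we obtain from \eqref{eq:loss} that
\begin{equation*}
 \sum_i \frac{p_i R_i}{2} \le \sum_i m_i(B_i) \le \sum_x \nu(x) + \sum_j \frac{p_j R_j}{4}.
\end{equation*}
The lemma now follows from \eqref{eq:nu}.
\end{proof}

We can now build a first layout. The parent of a direct client $j$ is a nearest earlier site, from which $j$ gets a private round trip of weight $p_j$ and length $6R_j$. The parent of a caught client is the client $i$ that catches it. The caught children of $i$ are ordered by level, with ties broken arbitrarily, and the direct children come after them.

For each rail $\gamma$ of a client $i$ with $R_i > 0$, create a trip that follows $\gamma$ to the last level of $i$ and comes back, with eight times the weight of $\gamma$. Its length is at most $2R_i$. If $j$ is caught by $i$ at level $t$, then the trips with $d(\gamma(t), j) \le R_j$ weigh at least $p_j$. Choose exactly weight $p_j$ of them, splitting one trip into two copies if necessary. To each chosen trip, add a detour from $\gamma(t)$ to $j$ and back on the way out. Finally, shortcut every trip to $i$ and the children assigned to it. A client $j$ accounts for cost at most $16 p_j R_j$ by its own rails, and at most $6 p_j R_j$ as a child. So this layout costs at most $22 \sum_j p_j R_j$.

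It remains to make the groups small. If $j$ is caught by $i$, then $d(i,j) \le R_i/2 + R_j \le R_i/2 + d(i,j)/3$, and so
\begin{equation}\label{eq:decay}
 w_j \le d(i,j) \le 3R_i/4 \le w_i/4.
\end{equation}
Put $\xi_j = w_j/\delta(j)$ if $j$ is direct and $\xi_j = 0$ if it is caught. Let $h_j$ be the sum of $\xi$ over $j$ and the clients that are its ancestors. For $\theta \in [0, \frac14)$, say that $j$ is \emph{cut} if the interval $(h_j - \xi_j, h_j]$ meets $\theta + \frac14 \Zset$. Only direct clients can be cut. Every child of a base is cut, since it has $\xi_j = 1$.

For uniformly random $\theta$, the client $j$ is cut with probability at most $4\xi_j$. So we can fix $\theta$ with
\begin{equation*}
 \sum_{j \text{ cut}} p_j \delta(j) \le 4 \sum_{j \text{ direct}} p_j w_j \le 12 \sum_j p_j R_j.
\end{equation*}
Make $z(j)$ the parent of each cut client $j$, and replace its private round trip by one from $z(j)$. The heads are now exactly the cut clients. By Lemma~\ref{lem:radii}, the cost is at most $(22 + 24) \cdot 32 \Lambda < 1500\Lambda$.

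Let $u$ be a head, and let $j$ be a member of its group at the largest distance $E$ from $u$. Follow the chain of children from $u$ down to $j$. The direct clients $i \ne u$ on this chain are not cut, so their values $\xi_i$ add up to at most $\frac14$. The step to such a client has length $w_i = \xi_i \delta(i) \le \xi_i (\delta(u) + E)$. By \eqref{eq:decay}, the run of steps to caught clients that follows a direct client $i$ (possibly $u$) has length at most $w_i/3$. Therefore
\begin{equation*}
 E \le \frac{\delta(u)}{3} + \frac43 \cdot \frac14 \cdot (\delta(u) + E),
\end{equation*}
that is, $E \le \delta(u)$. This completes the proof of Lemma~\ref{lem:layout}. \qed

\subsection{Choosing the Stations (Proof of Lemma~\ref{lem:stations})}
\label{sec:stations}

Fix a minimum spanning tree of $Z$. For a power of two $\tau$, a \emph{$\tau$-cluster} is a component left after deleting the tree edges longer than $16\tau$. Distinct $\tau$-clusters are at distance more than $16\tau$, and the clusters only merge as $\tau$ grows. Write $\len(X)$ for the total length of the tree edges within a cluster $X$. A $\tau$-cluster $X$ is \emph{wide} if $\len(X) \ge \tau$, and \emph{narrow} otherwise.

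For each $\tau$ and each wide $\tau$-cluster $X$, take a path of length at most $2\len(X)$ through $X$, and split it into at most $3\len(X)/\tau$ paths of length at most $\tau$. For the set $Y$ of bases on each of these paths, open the station $(Y, \tau)$. The number of stations so opened is at most
\begin{equation*}
 3 \sum_{\text{tree edges } e} \ \sum_{\tau \ge \len(e)/16} \frac{\len(e)}{\tau} \le 96 |Z|.
\end{equation*}

For a client $u$, let $\ell_u$ be the least power of two with $\ell_u \ge \delta(u)$. By \eqref{eq:bases}, $\ell_u \le b_u$. If the $\tau$-cluster of $z(u)$ is wide for some $\tau \in [\ell_u, b_u]$, then one of the above stations suits $u$.

Otherwise call $u$ \emph{remote}. In this case the $\tau$-cluster of $z(u)$ is the same set $X_u$ for all $\tau \in [\ell_u, b_u]$, because a cluster that grows between $\tau$ and $2\tau$ gains an edge longer than $16\tau$ and becomes wide. In particular, $X_u$ is a $b_u$-cluster with $\len(X_u) < \ell_u$.

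Go through the remote clients in order. If there is an earlier \emph{witness} $v$ with $X_v = X_u$ and $\ell_u \le 16 b_v$, then the station of $v$ suits $u$. If not, make $u$ a witness and open the station $(X_u, b_u)$, which suits $u$. Every client is now suited by a station, and it remains to prove the following.

\begin{lemma}\label{lem:witness}
There are at most $4W$ witnesses.
\end{lemma}

\begin{proof}
Let $v$ and $u$ be witnesses, with $v$ earlier. As $b_v \le b_u$, either $X_v \subseteq X_u$, in which case we write $v \prec u$, or
\begin{equation}\label{eq:apart}
 d(X_v, X_u) > 16 b_u = 16 \max\{b_u, b_v\}.
\end{equation}
We have
\begin{equation}\label{eq:chain}
 16 b_v < \ell_u \le b_u \qquad \text{whenever } v \prec u.
\end{equation}
If $X_v = X_u$, this holds by the choice of witnesses. If not, $X_u$ contains a tree edge leaving $X_v$, so $16 b_v < \len(X_u) < \ell_u$. The witnesses above any given one form a chain, so $\prec$ defines a forest. Let $n_u$ be the number of witnesses in the subtree of $u$.

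For a region $N \subseteq \Gamma$ and a time interval $I$, let $\pi(N, I)$ be the average, over $t \in I$, of the total speed of the agents of our fixed team who are in $N$ at time $t$. (An agent counts with its speed limit, whether or not it is moving.) Define
\begin{equation*}
 M_u = \{x \in \Gamma : d(x, X_u) \le b_u\} \ \subseteq \ N_u = \{x \in \Gamma : d(x, X_u) \le 3 b_u\}.
\end{equation*}
We prove, from the leaves upward, that
\begin{equation}\label{eq:presence}
 \pi(N_u, I) \ge n_u/4 \qquad \text{for every interval $I$ of length $4b_u$.}
\end{equation}
It then holds also when the length of $I$ is a multiple of $4b_u$. The regions $N_u$ of the roots of the forest are disjoint by \eqref{eq:apart}, so \eqref{eq:presence} implies the lemma.

The regions $N_v$ of the children $v$ of $u$ in this forest are disjoint by \eqref{eq:apart}, and they lie in $M_u$ by \eqref{eq:chain}. Let $N$ be their union. By induction, $\pi(N, J) \ge (n_u - 1)/4$ whenever the length of $J$ is a multiple of $4b_v$ for every child $v$.

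Suppose first that some agent, of speed $s$, is in $M_u$ at one time of $I$ and outside $N_u$ at another. It spends time at least $2b_u/s$ of $I$ in $N_u \setminus M_u$, so it contributes at least $\frac12$ to $\pi(N_u \setminus M_u, I)$. Adding $\pi(N, I)$ gives \eqref{eq:presence}.

Suppose next that every agent who is in $M_u$ at some time of $I$ stays in $N_u$ throughout $I$. Let $S$ be the total speed of these agents, so that $\pi(N_u, I) \ge S$. Since $4b_u > a_u$, some agent, of speed $s$, visits $u$ at a time $t \in I$. It is one of these agents, since $u \in M_u$. If $u$ has no children, we are done, as $S \ge 1$.

Otherwise, let $\beta$ be the largest $b_v$ over the children $v$, and take an interval $J \subseteq I$ of length $4\beta$ containing $t$. By \eqref{eq:chain}, the visitor is at distance at least $\delta(u) > \ell_u/2 > 8\beta$ from every base at time $t$. All points of $N$ are within $3\beta$ of a base. So the visitor is outside $N$ at all times within $5\beta/s$ of $t$. As $s \ge 1$, these times make up at least a fraction $1/s$ of $J$, and the visitor contributes at most $s - 1$ to $\pi(N, J)$. Only agents counted in $S$ contribute at all. Hence
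\begin{equation*}
 \pi(N_u, I) \ge S \ge \pi(N, J) + 1 \ge \frac{n_u - 1}{4} + 1. \qedhere
\end{equation*}
\end{proof}

\subsection{Scheduling One Station (Proof of Lemma~\ref{lem:one})}
\label{sec:one}

Let $(Y, \tau)$ be the station. In this subsection, \emph{clients} are the members of the given groups. Call $[t\tau, (t+1)\tau]$ \emph{day} $t$. Each client $j$ is no earlier than its head, so $q_j = b_j/\tau$ is a power of two with $q_j \ge 1$, and each block of $j$ consists of $q_j$ days. Put $q_z = 1$ for $z \in Y$. Then $q_i \le q_j$ whenever $i$ is the parent of $j$.

A set of integers of the form $\{mq, \ldots, (m+1)q - 1\}$, with $q$ a power of two, is a \emph{dyadic interval}. We first schedule the round trips so that the average daily length is small, and then even out the days. The order on the children is needed for the following lemma, where it prevents a flow from closing up into cycles that miss the parent.

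\begin{lemma}\label{lem:halving}
Let $G$ be a directed multigraph on a vertex $i$ and a linearly ordered set $U$, in which every arc within $U$ goes forward. Suppose that each $j \in U$ has in-degree and out-degree $L/q_j$, where $q \le q_j \le L$ and all these numbers are powers of two. Then the arcs can be partitioned into closed walks from $i$ (possibly empty), numbered $0, \ldots, L/q - 1$, so that each $j \in U$ lies on a walk in every dyadic interval of $q_j/q$ of these numbers.
\end{lemma}

\begin{proof}
We use induction on $L$. If $L = q$, then $G$ is balanced at every vertex, and following arcs from any vertex of $U$ leads to $i$. So $G$ has an Euler tour.

Let $L > q$. Remove, one at a time, the vertices $j$ with $q_j = L$, merging the arc into $j$ and the arc out of $j$ into a single arc. Arcs within $U$ still go forward, and the remaining vertices of $U$ have even in-degree and out-degree.

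Regard the arcs as edges of a bipartite graph between tails and heads. Decompose this graph into closed trails and trails whose ends have odd degree, and color each trail alternately with two colors. Since closed trails have even length, every even degree is split equally. Each color class therefore satisfies the hypothesis with $L/2$ in place of $L$. List the walks for the first class and then those for the second, and undo the merging. Each removed vertex lies on one of the walks, which is all that it requires.
\end{proof}

\begin{lemma}\label{lem:average}
For each power of two $L$, there are closed walks $T_0, \ldots, T_{L-1}$ of total length at most $(2 + c) L \tau$ such that each client $j$ with $q_j \le L$ lies on $T_t$ for some day $t$ in each of its blocks within the first $L$ days.
\end{lemma}

\begin{proof}
Delete the clients with $q_j > L$, which deletes their descendants too, and shortcut the round trips accordingly. Let $i$ be a remaining client or a base in $Y$. Multiply by $L\tau$ the weights of the round trips from $i$ to the remaining clients. They then form a circulation in which arcs between children go forward, and in which the flow through each child $j$ is the integer $L/q_j$. By the integrality of minimum-cost flows, there is an integral circulation with the same properties and no greater length. Lemma~\ref{lem:halving}, with $q = q_i$, divides it into one closed walk from $i$ for each of the $L/q_i$ blocks of $i$ (the blocks of a base here being single days). These walks visit every child of $i$ in each of its blocks. Over all $i$, their total length is at most $cL\tau$.

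Start with a tour of $Y$ of length at most $2\tau$ on every day. Go through the sites $i$ in order. In each block of $i$, choose a day on which $i$ is visited, and insert the walk for this block at that visit. Such a day exists because the parent of $i$, if any, has already been processed.
\end{proof}

A \emph{job} is a path of clients of length at most $\tau$, together with a dyadic interval of days, called its \emph{window}. Put $\kappa = 3 + c$.

\begin{lemma}\label{lem:jobs}
For each power of two $L$, there is a family of at most $8\kappa L$ jobs with windows in $\{0, \ldots, L-1\}$ such that
\begin{enumerate}
\item[(i)] for each client $j$ with $q_j \le L$, each block of $j$ within the first $L$ days contains the window of a job that visits $j$;
\item[(ii)] each dyadic interval $I$ contains the windows of at most $16\kappa |I|$ jobs.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $L$. Take the walks $T_t$ of Lemma~\ref{lem:average}. For a power of two $q \le L$, consider the subsequence of $T_t$ formed by the clients $j$ with $q_j \le q$, and let $f_t(q)$ be $1$ plus its length divided by $\tau$. Then $f_t$ is non-decreasing, and $\sum_t f_t(L) \le \kappa L$.

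Call a dyadic interval $I \subseteq \{0, \ldots, L-1\}$ \emph{heavy} if $\sum_{t \in I} f_t(|I|) > 2\kappa |I|$. The maximal heavy intervals are disjoint and have total size less than $L/2$. In each of them, $I$, place a translate of the family given by the induction hypothesis for $|I|$. We call these jobs \emph{old}.

Each day $t$ also produces \emph{new} jobs. Let $g_0 = 2|I|$ if $t$ lies in a maximal heavy interval $I$, and $g_0 = 1$ otherwise. Let $g_{r+1}$ be the least power of two $q \le L$ with $f_t(q) > 2 f_t(g_r)$. If there is none, put $g_{r+1} = 2L$ and stop. The clients $j$ on $T_t$ with $g_r \le q_j < g_{r+1}$ can be covered by at most $2 f_t(g_r)$ paths of length at most $\tau$. Make these paths into jobs, whose window is the dyadic interval of size $g_r$ containing $t$. As $f_t(g_r)$ at least doubles with $r$,
\begin{equation}\label{eq:new}
 \text{day $t$ produces at most $4 f_t(q)$ jobs with windows of size at most $q$.}
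\end{equation}
The total number of jobs is thus at most $4\kappa L + 8\kappa \cdot L/2 = 8\kappa L$.

For (i), consider a block of $j$. If it lies in a maximal heavy interval, an old job serves it. Otherwise, take a day $t$ in the block with $j$ on $T_t$. A maximal heavy interval containing $t$ must be properly contained in the block, so $g_0 \le q_j$ for this day. Hence a new job visits $j$. Its window contains $t$ and has size at most $q_j$, and so lies in the block.

For (ii), we may assume $I \subseteq \{0, \ldots, L-1\}$. If $I$ lies in a maximal heavy interval, then it contains the window of no new job, and the induction hypothesis applies. Otherwise $I$ is not heavy, so by \eqref{eq:new} it contains the windows of at most $8\kappa |I|$ new jobs. The maximal heavy intervals that meet $I$ are contained in it, so they contribute at most $8\kappa |I|$ old jobs.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:one}. Let $L$ be the least power of two with $L \ge n$, and take the jobs of Lemma~\ref{lem:jobs}. In non-decreasing order of window size, assign each job to a day of its window that has received fewer than $\lceil 16\kappa \rceil$ jobs. Such a day exists by (ii), because any job previously assigned to a day of this window has its own window inside it.

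Assign the clients with $q_j > L$ to distinct days among the first $L$, as paths consisting of a single site. Repeat the whole assignment with period $L$. Every client is now on a path in each of its blocks, and each day has at most $\lceil 16\kappa \rceil + 1 \le 50 + 16c$ paths.

A client in the group of $u$ is within $2\delta(u) \le 32\tau$ of $Y$, and $Y$ has diameter at most $\tau$. So any two clients are within distance $65\tau$. Form $66$ shifts of $\lceil 16\kappa \rceil + 1$ agents each, and let the shifts take the days in rotation. An agent waits at the first site of its path until its day begins, and completes the path within that day. It then has $65$ days to reach the first site of its next path. All visits take place on their assigned days, as required. \qed

\section{Computational Details (Running Time of Theorem~\ref{thm:main})}
\label{sec:computation}

The linear program in Section~\ref{sec:cover} can be solved in polynomial time, since a violated constraint can be found by a minimum cut computation. Its decomposition has polynomially many paths. In Lemma~\ref{lem:steep}, the recursion has depth at most $n$, and the calls at each depth concern segments that share no step. The stations come from one spanning tree and polynomially many values of $\tau$. Three points need a little more care, because distances and deadlines may be exponentially large.

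\subparagraph*{Finding the Radii}
The nodes of $\Gamma$ are never listed. The point at offset $y$ on the segment from $u$ to $v$ is at distance $\min\{d(i,u) + y,\ d(i,v) + d(u,v) - y\}$ from a site $i$. Hence, for a rail $\gamma$, the position of $\gamma(t)$ is a piecewise linear function of the integer $t$ with $O(n)$ pieces. For given $j$ and $R$, the levels $t$ with $d(\gamma(t), j) \le R$ therefore form a union of $O(n)$ intervals, which we can compute. To decide whether $j$ is caught at radius $R$, it suffices to test the left ends of these intervals. We find $R_j$ by binary search. Each caught client splits at most one trip, so the layout has polynomial size.

\subparagraph*{Choosing the Offset}
The set of cut clients changes only when $\theta$ passes one of the values $h_j$ modulo $\frac14$. We try these values, the value $0$, and one point in each gap between them, and keep the best.

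\subparagraph*{Size of the Routes}
The bounds above apply in particular to the team of $n$ motionless agents, so $c = O(n)$ at every station. Each station measures time in its own days and uses a horizon of $L < 2n$ days. We compute the family of Lemma~\ref{lem:jobs} once for each of the horizons $1, 2, 4, \ldots, L$, using polynomially many minimum-cost flows and Euler partitions of polynomial size. The route of an agent at the station $(Y, \tau)$ repeats after $66L$ days and is given by a list of at most $L$ paths. Thus every route has a polynomial-size description, even when the periods at different stations are exponentially far apart.

\end{document}
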